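\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{e^{it\hbar\Delta/2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Binary digits and divergence over fractals\\ for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Luc\`a and Ponce-Vanegas on the divergence of Schr\"odinger solutions in sets of Hausdorff dimension $\alpha$, for the whole range $n/2<\alpha\le n$. The divergence set is defined by setting some binary digits to zero, and the times at which the solution is large at a point are written down from the digits of that point. The proof needs no Gauss sums, no equidistribution, and no theorem on the dimension of limsup sets.
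\end{abstract}

\section{Introduction}

Let $\hbar=1/(2\pi)$, and let $u=\U f$ be the solution of
\begin{equation*}
\begin{cases}
\partial_t u=i\frac{\hbar}{2}\Delta u,\\
u(\cdot,0)=f\in H^s(\R^n).
\end{cases}
\end{equation*}
Carleson \cite{C} asked which exponents $s$ guarantee that $u(x,t)\to f(x)$ almost everywhere as $t\to0$. For $n=1$ the answer is $s\ge 1/4$, by his work and that of Dahlberg and Kenig \cite{DK}. For $n\ge2$ the threshold is $\frac{n}{2(n+1)}$. The counterexample is due to Bourgain \cite{B}, and convergence above the threshold is due to Du, Guth and Li \cite{DGL} and to Du and Zhang \cite{DZ}.

Following Sj\"ogren and Sj\"olin \cite{SS}, one can ask the same question with the $\alpha$-dimensional Hausdorff measure in place of the Lebesgue measure. The threshold is $(n-\alpha)/2$ when $\alpha\le n/2$; see \cite{BBCR}. For larger $\alpha$, sufficient conditions can be found in \cite{DZ}. In the opposite direction, Luc\`a and Rogers \cite{LR2} constructed divergent solutions for every regularity below the exponent \eqref{eq:s} when $\alpha\ge(3n+1)/4$, and Luc\`a and Ponce-Vanegas \cite{LP} did so for all $\alpha>n/2$. We give a new proof of the latter result, in a slightly more precise form.

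\begin{theorem}\label{thm:main}
Let $n\ge2$, $n/2<\alpha\le n$ and
\begin{equation}\label{eq:s}
s:=\frac{n}{2(n+1)}+\frac{n-1}{2(n+1)}(n-\alpha).
\end{equation}
There are a function $f\in L^1(\R^n)$, belonging to $H^{s'}(\R^n)$ for every $s'<s$, and a compact set $F\subset[1,2]^n$ of Hausdorff dimension at least $\alpha$, such that
\begin{equation}\label{eq:div}
\limsup_{t\to0^+}|\U f(x)|=\infty\qquad\text{for every }x\in F.
\end{equation}
When $\alpha=n$, the set $F$ is the whole cube $[1,2]^n$.
\end{theorem}

The proof in \cite{LP} adapts Bourgain's example. It estimates complete, incomplete and perturbed Gauss sums, and it selects well separated fractions by means of Dirichlet's theorem, Vitali's lemma and a bound for Euler's totient. It then applies a theorem of Falconer to two families of limsup sets, and discards the points where the solution may be undefined. Eceizabarrena and Ponce-Vanegas \cite{EP1,EP2} kept the exponential sums but computed the dimension with a mass transference principle. In \cite{EP2} they also improved \eqref{eq:s} for $n\ge4$; we do not recover that improvement.

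The closest argument to ours is that of Luc\`a and Rogers \cite{LR2}, which builds on \cite{LR1}. We borrow the form of their datum: a Dahlberg--Kenig wave packet in $x_1$, multiplied by a modulated version of the lattice example of Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV}. We also borrow their way of bounding the solution from below, by showing that there is no cancellation. They obtain the modulation from a quantitative ergodic lemma, and the dimension from Falconer's theorem. Cosets of lattices without cancellation also appear in recent work on the torus \cite{CGZ,GT}, combined in \cite{GT} with a Cantor construction.

The new step here is an explicit choice of the modulation, for which each coordinate of $x$ constrains a separate block of binary digits of the time. A suitable time is then obtained by concatenating digits of $x$, and the only obstruction is that the resulting word may be too long. We define $F$ by requiring the surplus digits to vanish. This treats all $\alpha$ at once and reduces the dimension bound to counting digits. The remaining tools are standard: a gliding hump to sum over scales, and the mass distribution principle for sets with restricted digits (see \cite[Chapter~1]{BP}). We give both arguments in full.

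\subsection*{Notations}

\begin{itemize}
\item $e(z):=e^{2\pi iz}$, $\hat f(\xi):=\int f(x)e(-x\cdot\xi)\,dx$, and $a_+:=\max\{a,0\}$.
\item $|A|$ is the number of elements of a finite set $A$.
\item $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. The constants may depend on $n$, $\alpha$ and $s'$, but not on the scale or on the point $x$.
\end{itemize}

\section{Preliminaries}

As in \cite{LP}, the solution is defined pointwise by
\begin{equation}\label{eq:def}
\U f(x):=\lim_{M\to\infty}\int_{[-M,M]^n}\hat f(\xi)\,e\big(x\cdot\xi-t|\xi|^2/2\big)\,d\xi .
\end{equation}
Our datum will be integrable, so the usual dispersive estimate shows that there is no exceptional set.

\begin{lemma}\label{lem:disp}
If $f\in L^1(\R^n)$ and $t>0$, then the limit \eqref{eq:def} exists at every $x$, and $|\U f(x)|\le t^{-n/2}\|f\|_1$.
\end{lemma}

\begin{proof}
The integral in \eqref{eq:def} equals $\int f(y)\prod_jK_M(x_j-y_j)\,dy$, where $K_M(z):=\int_{-M}^Me(z\eta-t\eta^2/2)\,d\eta$. Completing the square turns $K_M$ into an incomplete Fresnel integral. Thus $|K_M(z)|\lesssim t^{-1/2}$ uniformly in $M$ and $z$, and $K_M(z)\to(it)^{-1/2}e(z^2/(2t))$ as $M\to\infty$. Dominated convergence finishes the proof.
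\end{proof}

\section{The main lower bound}

Set $c:=1/(24n)$, and fix a Schwartz function $\varphi$ on $\R$ with $\hat\varphi\ge0$, $\int\hat\varphi=1$ and $\supp\hat\varphi\subset[-c,c]$. Given $1/c\le N\le R$, put $D:=R/N$ and
\begin{equation*}
\theta_j:=\tfrac12R^{1/2}N^{j-1},\qquad \Lambda_j:=(\theta_j+D\Z)\cap[0,cR],\qquad 2\le j\le n,
\end{equation*}
so that $|\Lambda_j|\simeq N$. The datum at scale $R$ is
\begin{equation*}
f_{R,N}(x):=e(Rx_1/2)\,\varphi(R^{1/2}x_1)\prod_{j=2}^n\Big(\frac{\varphi(x_j)}{|\Lambda_j|}\sum_{\lambda\in\Lambda_j}e(\lambda x_j)\Big).
\end{equation*}
Its Fourier transform is a probability density of size $\lesssim R^{-1/2}N^{1-n}$, supported in
\begin{equation*}
\Omega:=\big\{\xi:\ |\xi_1-R/2|\le cR^{1/2},\ \ \dist(\xi_j,\Lambda_j)\le c\ \text{ for }2\le j\le n\big\}\subset[-R,R]^n .
\end{equation*}
Consequently, for $s'\ge0$ and all $x$ and $t$,
\begin{equation}\label{eq:norms}
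|\U f_{R,N}(x)|\le1,\qquad \|f_{R,N}\|_{H^{s'}}\lesssim R^{s'-\frac14}N^{-\frac{n-1}{2}},\qquad \|f_{R,N}\|_1\lesssim R^{-\frac12}.
\end{equation}
The last bound holds because the averages over $\Lambda_j$ have modulus at most one.

\begin{theorem}\label{thm:lower}
Suppose that $x\in[1,2]^n$ and $\tau\in[1,2]$ satisfy
\begin{enumerate}[(i)]
\item $|x_1-\tau|\le R^{-1/2}$;
\item $\dist(Dx_j-R^{1/2}N^{j-2}\tau,\,\Z)\le1/N$ for $2\le j\le n$;
\item $\tau R/N^2\in\Z$.
\end{enumerate}
Then $|\U f_{R,N}(x)|\ge1/2$ at the time $t=2\tau/R$.
\end{theorem}

\begin{proof}
The phase in \eqref{eq:def} is $\Phi(\xi)=\sum_j\Phi_j(\xi_j)$, where $\Phi_j(\eta):=x_j\eta-\tau\eta^2/R$. We use the identity
\begin{equation}\label{eq:diff}
\Phi_j(\eta)-\Phi_j(\eta')=(\eta-\eta')\big(x_j-\tau(\eta+\eta')/R\big).
\end{equation}
Fix a point $\xi^0$ with $\xi^0_1=R/2$ and $\xi^0_j\in\Lambda_j$ for $j\ge2$, and let $\xi\in\Omega$. By \eqref{eq:diff} and (i),
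\begin{equation*}
|\Phi_1(\xi_1)-\Phi_1(\xi_1^0)|\le cR^{1/2}\big(R^{-1/2}+2cR^{-1/2}\big)\le 2c .
\end{equation*}
For $j\ge2$, choose $\lambda\in\Lambda_j$ with $|\xi_j-\lambda|\le c$. Since $|\xi_j+\lambda|\le R/2$, identity \eqref{eq:diff} gives $|\Phi_j(\xi_j)-\Phi_j(\lambda)|\le3c$. Moreover, $\lambda-\xi^0_j=Dl$ and $\lambda+\xi^0_j=2\theta_j+Dl'$ for some integers $l,l'$ with $|l|\le cN$, so
\begin{equation*}
\Phi_j(\lambda)-\Phi_j(\xi_j^0)=l\,\big(Dx_j-R^{1/2}N^{j-2}\tau\big)-l\,l'\,\tau R/N^2 .
\end{equation*}
By (ii) and (iii), this number is within $c$ of an integer.

Adding up, $\Phi(\xi)-\Phi(\xi^0)$ is within $4nc=1/6$ of an integer for every $\xi\in\Omega$. Therefore
\begin{equation*}
|\U f_{R,N}(x)|\ge\int\hat f_{R,N}(\xi)\cos\big(2\pi(\Phi(\xi)-\Phi(\xi^0))\big)\,d\xi\ge\tfrac12 . \qedhere
\end{equation*}
\end{proof}

\section{Construction of the examples}

Let
\begin{equation}\label{eq:nu}
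\nu:=\frac{n-\alpha+\frac12}{n+1},\qquad\text{so that}\qquad 0<\nu<\frac12\quad\text{and}\quad s=\frac14+\frac{n-1}{2}\,\nu .
\end{equation}
The bound $\nu<1/2$ is the hypothesis $\alpha>n/2$. Our scales are
\begin{equation*}
p_k:=k!,\qquad q_k:=\lfloor2\nu p_k\rfloor<p_k,\qquad R_k:=2^{2p_k},\qquad N_k:=2^{q_k}\simeq R_k^{\nu}.
\end{equation*}
We only consider $k\ge k_0$, where $k_0\ge2n$ is so large that $N_{k_0}\ge1/c$, and we write $f_k:=f_{R_k,N_k}$.

Expand the coordinates of $x\in[1,2]^n$ in base two, as $x_j=1+\sum_{m\ge1}x_{j,m}2^{-m}$ with $x_{j,m}\in\{0,1\}$. Abbreviating $p=p_k$ and $q=q_k$, define the number $\tau_k(x)\in[1,2]$ by the binary expansion
\begin{equation}\label{eq:tau}
\tau_k(x):=1.\,\underbrace{x_{1,1}\cdots x_{1,p}}_{\text{block }1}\ \underbrace{x_{2,2p-q+1}\cdots x_{2,2p}}_{\text{block }2}\ \cdots\ \underbrace{x_{n,2p-q+1}\cdots x_{n,2p}}_{\text{block }n}.
\end{equation}
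The first block has $p$ digits, and each of the others has $q$.

\begin{definition}[Divergence set]
Let $Z_k$ be the set of pairs $(j,m)$ such that $x_{j,m}$ appears in \eqref{eq:tau} more than $2p_k-2q_k$ places after the binary point. The set $F$ consists of the points $x\in[1,2]^n$ that have an expansion with
\begin{equation*}
x_{j,m}=0\qquad\text{for all }(j,m)\in\bigcup_{k\ge k_0}Z_k .
\end{equation*}
For $x\in F$ we always use such an expansion.
\end{definition}

\begin{lemma}\label{lem:time}
If $x\in F$ and $k\ge k_0$, then $|\U f_k(x)|\ge1/2$ at $t=2\tau_k(x)/R_k$.
\end{lemma}

\begin{proof}
We drop the index $k$ and check the hypotheses of Theorem~\ref{thm:lower}. The numbers $x_1$ and $\tau$ share their first $p$ digits, which gives (i). For $j\ge2$, the digits after the binary point of both
\begin{equation*}
Dx_j=2^{2p-q}x_j\qquad\text{and}\qquad R^{1/2}N^{j-2}\tau=2^{p+(j-2)q}\tau
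\end{equation*}
begin with block $j$. This block has $q$ digits, which gives (ii). Finally, $R/N^2=2^{2p-2q}$, and the digits of $\tau$ beyond place $2p-2q$ vanish because $x\in F$. This gives (iii).
\end{proof}

\begin{theorem}\label{thm:example}
The function $f:=\sum_{k\ge k_0}4^kf_k$ belongs to $L^1(\R^n)$ and to $H^{s'}(\R^n)$ for every $s'<s$, and it satisfies \eqref{eq:div}.
\end{theorem}

\begin{proof}
We may assume $s'\ge0$. By \eqref{eq:norms} and \eqref{eq:nu} we have $\|f_k\|_{H^{s'}}\lesssim R_k^{s'-s}$ and $\|f_k\|_1\lesssim R_k^{-1/2}$. Since $R_k=4^{k!}$, the series converges in both spaces.

Let $x\in F$ and $t=2\tau_k(x)/R_k\in[2/R_k,4/R_k]$. We apply Lemma~\ref{lem:time} to the $k$-th term, the first bound in \eqref{eq:norms} to the earlier terms, and Lemma~\ref{lem:disp} to the sum of the later ones. This yields
\begin{equation*}
|\U f(x)|\ge\frac{4^k}{2}-\sum_{k_0\le h<k}4^h-CR_k^{n/2}\sum_{h>k}4^hR_h^{-1/2}.
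\end{equation*}
The first sum is at most $4^k/3$. For $h>k\ge2n$ we have $R_k^{n/2}\le R_h^{n/(2h)}\le R_h^{1/4}$, so the last term is bounded independently of $k$. Hence $|\U f(x)|\ge4^k/6-C'$, while $t\to0^+$ as $k\to\infty$.
\end{proof}

\section{Dimension of the divergence set}

We first count the digits that are set to zero at a single scale. Let $z_k(\ell)$ be the number of pairs $(j,m)\in Z_k$ with $m\le\ell$.

\begin{lemma}\label{lem:count}
For every integer $\ell\ge0$ we have $z_k(\ell)\le(n-\alpha)\ell$.
\end{lemma}

\begin{proof}
We drop the index $k$. The set $Z$ meets each block of \eqref{eq:tau} in a final segment, possibly empty. Block~1 ends at $m=p$, while the other blocks start after $m=p$ and end at $m=2p$. Thus $z$ is convex on $[0,p]$, convex on $[p,2p]$, and constant afterwards. As $z(0)=0$, it suffices to check $\ell=2p$ and $\ell=p$.

There are $p+(n-1)q$ digits in \eqref{eq:tau}, and $q\le2\nu p$, so \eqref{eq:nu} gives
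\begin{equation*}
z(2p)=|Z|=\big((n+1)q-p\big)_+\le(n-\alpha)\,2p .
\end{equation*}
Only block~1 contributes to $z(p)$. Since $q<p$ and $n\ge2$,
\begin{equation*}
2z(p)=(4q-2p)_+\le(3q-p)_+\le z(2p)\le(n-\alpha)\,2p. \qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm:dim}
The Hausdorff dimension of $F$ is at least $\alpha$.
\end{theorem}

\begin{proof}
Let $\varepsilon:=2-4\nu>0$. Every $(j,m)\in Z_k$ satisfies $\varepsilon p_k\le2p_k-2q_k<m\le2p_k$. Given a large integer $\ell$, let $k$ be the largest index with $\varepsilon p_k<\ell$. Then the sets $Z_h$ with $h>k$ contain no pair with $m\le\ell$. Those with $h<k$ together contain at most $2np_{k-1}\le2n\ell/(\varepsilon k)=o(\ell)$ pairs, as $\ell\to\infty$. By Lemma~\ref{lem:count}, the definition of $F$ therefore prescribes at most $(n-\alpha)\ell+o(\ell)$ of the $n\ell$ digits $x_{j,m}$ with $m\le\ell$.

Let $\mu$ be the law of the random point of $F$ whose unprescribed digits are independent fair bits. Each choice of the digits with $m\le\ell$ has probability at most $2^{-\alpha\ell+o(\ell)}$, and a ball of radius $2^{-\ell}$ is compatible with at most $4^n$ such choices. So for every $0<\beta<\alpha$ there is a constant $C_\beta$ such that $\mu(B)\le C_\beta r^\beta$ for all balls $B$ of radius $r$. If balls of radii $r_1,r_2,\dots$ cover $F$, it follows that $1=\mu(F)\le C_\beta\sum_h r_h^\beta$. Hence $F$ has positive $\beta$-dimensional Hausdorff measure for all such $\beta$.
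\end{proof}

\section{Conclusion of the proof}

The set $F$ is compact, because it is a continuous image of a product of finite sets. Theorem~\ref{thm:example} provides a datum $f$ with the required regularity whose solution satisfies \eqref{eq:div}, and Theorem~\ref{thm:dim} shows that $F$ has dimension at least $\alpha$. If $\alpha=n$, then every $Z_k$ is empty by Lemma~\ref{lem:count}, so $F=[1,2]^n$. This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BBCR} J.~A. Barcel\'o, J.~Bennett, A.~Carbery and K.~M. Rogers, On the dimension of divergence sets of dispersive equations, \emph{Math. Ann.} 349 (2011), 599--622.

\bibitem{BBCRV} J.~A. Barcel\'o, J.~Bennett, A.~Carbery, A.~Ruiz and M.~C. Vilela, Some special solutions of the Schr\"odinger equation, \emph{Indiana Univ. Math. J.} 56 (2007), 1581--1593.

\bibitem{BP} C.~J. Bishop and Y.~Peres, \emph{Fractals in Probability and Analysis}, Cambridge University Press, 2017.

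\bibitem{B} J.~Bourgain, A note on the Schr\"odinger maximal function, \emph{J. Anal. Math.} 130 (2016), 393--396.

\bibitem{C} L.~Carleson, Some analytic problems related to statistical mechanics, in \emph{Euclidean Harmonic Analysis}, Lecture Notes in Math. 779, Springer, 1980, 5--45.

\bibitem{CGZ} X.~Cen, X.~Gao and J.~Zhang, A sharp regularity threshold for Schr\"odinger maximal estimates on standard tori, arXiv:2609.29047.

\bibitem{DK} B.~E.~J. Dahlberg and C.~E. Kenig, A note on the almost everywhere behavior of solutions to the Schr\"odinger equation, in \emph{Harmonic Analysis}, Lecture Notes in Math. 908, Springer, 1982, 205--209.

\bibitem{DGL} X.~Du, L.~Guth and X.~Li, A sharp Schr\"odinger maximal estimate in $\R^2$, \emph{Ann. of Math.} 186 (2017), 607--640.

\bibitem{DZ} X.~Du and R.~Zhang, Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions, \emph{Ann. of Math.} 189 (2019), 837--861.

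\bibitem{EP1} D.~Eceizabarrena and F.~Ponce-Vanegas, Pointwise convergence over fractals for dispersive equations with homogeneous symbol, arXiv:2108.10339.

\bibitem{EP2} D.~Eceizabarrena and F.~Ponce-Vanegas, Counterexamples for the fractal Schr\"odinger convergence problem with an intermediate space trick, arXiv:2112.04050.

\bibitem{GT} I.~Gottlieb Fenves and J.~H. Tan, Sharp lower bounds for the periodic maximal Schr\"odinger operator in higher dimensions, arXiv:2609.32090.

\bibitem{LP} R.~Luc\`a and F.~Ponce-Vanegas, Convergence over fractals for the Schr\"odinger equation, arXiv:2101.02495.

\bibitem{LR1} R.~Luc\`a and K.~M. Rogers, Coherence on fractals versus pointwise convergence for the Schr\"odinger equation, \emph{Comm. Math. Phys.} 351 (2017), 341--359.

\bibitem{LR2} R.~Luc\`a and K.~M. Rogers, A note on pointwise convergence for the Schr\"odinger equation, \emph{Math. Proc. Cambridge Philos. Soc.} 166 (2019), 209--218.

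\bibitem{SS} P.~Sj\"ogren and P.~Sj\"olin, Convergence properties for the time-dependent Schr\"odinger equation, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 14 (1989), 13--25.

\end{thebibliography}

\end{document}
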